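\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsmath, amsfonts}
\usepackage[pdfborder={0 0 0}]{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\raggedbottom

\title[Third derivatives for the normalized $p$-Laplace equation]{Third derivatives of solutions of the parabolic normalized $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a viscosity solution of the parabolic normalized $p$-Laplace equation, we show that the time derivative and the second spatial derivatives have Sobolev gradients belonging locally to $L^1$, provided that $(n-2)(p-2)<1$. For $p\neq2$ the corresponding estimate fails in every $L^q$ with $q>1$. A fractional derivative is gained for all $p<3+\frac{2}{n-2}$.
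\end{abstract}

\maketitle

\section{Introduction}

Our subject is the \textit{normalized $p$-Laplace} equation
\begin{equation}\label{eq}
\frac{\partial u}{\partial t}\,=\,|\nabla u|^{2-p}\dv\left(|\nabla u|^{p-2}\nabla u\right),\qquad 1<p<\infty,
\end{equation}
in a cylinder $\Omega_T=\Omega\times(0,T)$, where $\Omega\subset\mathbb R^n$ and $n\geq2$. Away from the critical points it says that
$$u_t\,=\,\Delta u+(p-2)\langle D^2u\,\nu,\nu\rangle,\qquad \nu=\frac{\nabla u}{|\nabla u|}.$$
The equation arises in Stochastic Game Theory, see [MPR]. Unless $p=2$, its coefficients are discontinuous at $\nabla u=0$, and one asks how many Sobolev derivatives a viscosity solution has.

H\o eg and Lindqvist [HL] proved that $u_t$ and $D^2u$ belong to $L^2_{\rm loc}(\Omega_T)$ when $\frac65<p<\frac{14}5$. Dong, Peng, Zhang and Zhou [DPZZ] widened the range to $1<p<3+\frac2{n-2}$ and obtained some exponent of integrability above $2$. See [AS] for $p$ near $2$, and [FPS1], [FPS2] for weighted estimates. Recently Lee and Yun [LY] showed that $u_t$ is locally bounded for every $p$. All these results concern the size of $u_t$ and $D^2u$. We show that these functions can be differentiated once more. Below, $Q$ is a parabolic cube of size $r$, and $4Q$ is the concentric cube of size $4r$.

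\begin{theorem}\label{main}
Let $u$ be a viscosity solution of \eqref{eq} in $\Omega_T$. If $(n-2)(p-2)<1$, then the Sobolev derivatives
$\frac{\partial^2u}{\partial x_i\partial t}$ and $\frac{\partial^3u}{\partial x_i\partial x_j\partial x_k}$
exist and belong to $L^1_{\rm loc}(\Omega_T)$. Whenever $4Q\subset\subset\Omega_T$,
\begin{equation}\label{mainest}
\iint_Q\left(|D^3u|+|\nabla u_t|\right)dx\,dt\,\leq\,\frac{C_{n,p}}{r^3}\iint_{4Q}|u|\,dx\,dt.
\end{equation}
\end{theorem}

The theorem covers every $p$ in the plane, $1<p<3$ in three dimensions, and $1<p\le2$ in all dimensions. Nothing is required of the boundary values. Since $\nabla u$ is locally bounded, the conclusion contains $D^2u\in L^2_{\rm loc}$, by interpolation. The exponent $1$ in \eqref{mainest} is optimal for every $n\geq2$ and $p\neq2$: in Section \ref{example} we give locally uniformly bounded solutions whose third derivatives concentrate on a hyperplane.

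For stationary solutions, that is $p$-harmonic functions, higher derivatives are well understood in the plane, see [IM] and [MSTU]. In dimensions three and four, $C^{2,\delta}$ estimates for certain $p<2$ are proved in [BDN]. We know of no earlier third order estimate for the evolution equation.

The restriction on $p$ is needed only to bound one integral involving the unit normal of the level surfaces. The main part of the proof is valid without it.

\begin{theorem}\label{criterion}
Let $1<p<\infty$ and let $u$ be a viscosity solution of \eqref{eq} in $\Omega_T$. The Sobolev derivatives $D^3u$ and $\nabla u_t$ belong to $L^1_{\rm loc}(\Omega_T)$ if and only if the function $|\nabla u|\,|\nabla\nu|^2$, taken to be zero where $\nabla u=0$, does. In that case, for $4Q\subset\subset\Omega_T$,
\begin{equation}\label{critest}
\iint_Q\left(|D^3u|+|\nabla u_t|\right)\,\leq\,C_{n,p}\iint_{2Q}|\nabla u|\,|\nabla\nu|^2+\frac{C_{n,p}}{r^3}\iint_{4Q}|u|.
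\end{equation}
\end{theorem}

In the rest of the range of [HL] and [DPZZ] we gain a fractional derivative, of order $\frac2\beta-1$ in $L^\beta$.

\begin{theorem}\label{fractional}
Let $u$ be a viscosity solution of \eqref{eq} in $\Omega_T$. Suppose that
$$2<p<3+\frac2{n-2}\qquad\text{and}\qquad\max\Big\{1,\frac{(n-2)(p-1)}{n-1}\Big\}<\beta<2.$$
If $f$ is $u_t$ or an entry of $D^2u$, then for each $D\subset\subset\Omega_T$ there is a constant $C$ such that
$$\iint_D|f(x+h,t)-f(x,t)|^\beta\,dx\,dt\,\leq\,C|h|^{2-\beta}$$
for all sufficiently small $h\in\mathbb R^n$.
\end{theorem}

Scaling suggests that $|D^3u|$ should be estimated by $|D^2u|^2/|\nabla u|$. This quantity is not integrable, even for the solution $\frac12x_1^2+(p-1)t$. We therefore measure, in each cube, the distance from $u$ to the family of such one-dimensional solutions. The decisive point is that this distance is controlled by the integral of $|\nabla u|^2|\nabla\nu|^2$ itself, and not merely by its square root. This makes a summation over all scales possible. The compactness argument is of the kind used by Savin [S], and summing polynomial approximations over scales is a classical device, cf.\ [Do].

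The question in [HL], whether $D^2u\in L^2_{\rm loc}$ for all $p$ and $n$, is not settled here. (For stationary solutions the range has been slightly enlarged in [K].) Nor do we know whether the restriction on $p$ in Theorem \ref{main} is necessary.

\section{Preliminaries}

\textbf{Notation.} We put $m=p-1$, $g=|\nabla u|$ and $G=\{g>0\}$. Subscripts denote partial or directional derivatives, and $\partial^3u$ is the array of all the derivatives $u_{ijk}$ and $u_{it}$. Constants $C$, $c$ depend on $n$ and $p$; other dependence is indicated.

A \emph{cube of size} $r$ is a set
$$Q=\{(x,t):\ |x_i-x_i^0|<r\ \text{ for all } i,\quad |t-t^0|<r^2\},$$
and $\lambda Q$ is the concentric cube of size $\lambda r$. The cube splits into $2^{j(n+2)}$ cubes of size $2^{-j}r$, its \emph{descendants of generation} $j$. For such a descendant $Q'$,
\begin{equation}\label{nest}
\lambda Q'\subset\lambda Q\quad\text{if }\lambda\geq1,\qquad\qquad 4Q'\subset\tfrac74Q\quad\text{if }j\geq2.
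\end{equation}
We fix a smooth nondecreasing function $\eta$ with $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$, and write $\eta_\delta(s)=\eta(s/\delta)$.

\medskip
\textbf{Viscosity solutions.} We use the definition in [HL]. A continuous function $u$ is a viscosity solution if, at each local maximum point of $u-\phi$ with $\phi\in C^2$,
$$\phi_t\leq\Delta\phi+(p-2)\langle D^2\phi\,\omega,\omega\rangle,$$
and the opposite inequality holds at each local minimum point. Here $\omega=\nabla\phi/|\nabla\phi|$ if $\nabla\phi\neq0$; otherwise the inequality is required for some $|\omega|\leq1$. The class of solutions is closed under locally uniform limits, translations, parabolic dilations and the maps $u\mapsto c_1u+c_2$.

\begin{theorem}[Jin--Silvestre]\label{JS}
There is $\alpha=\alpha(n,p)\in(0,1)$ with the following property. Let $u$ be a solution in $\lambda Q$ and let $1\leq\lambda'<\lambda$. Denote by $M$ either of the numbers
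$$\inf_{c}\frac1{r|\lambda Q|}\iint_{\lambda Q}|u-c|,\qquad\qquad\sup_{\lambda Q}g.$$
For $(x,t),(y,s)\in\lambda'Q$ and $d=|x-y|+|t-s|^{1/2}$ we have
$$|u(x,t)-u(y,s)|\leq CMd,\qquad|\nabla u(x,t)-\nabla u(y,s)|\leq CM(d/r)^\alpha,$$
where $C$ also depends on $\lambda$ and $\lambda'$.
\end{theorem}

In [JS] this is proved with $M=r^{-1}\osc u$. On a smaller cube the oscillation is controlled by the first number through the local maximum principle for uniformly parabolic equations, see [IS]. It is controlled by the second through comparison with paraboloids, see [JS, Lemma 4.3].

In the open set $G$ the coefficients of the equation are thus H\"older continuous, and the Schauder theory [LSU] shows that $u\in C^\infty(G)$. The interior estimates depend only on positive upper and lower bounds for $g$. In particular, if solutions $u_k$ converge locally uniformly to $v$, then so do their gradients, and the convergence is smooth where $\nabla v\neq0$.

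\begin{theorem}[Lee--Yun {[LY]}]\label{LY}
For $1<p<\infty$, every viscosity solution of \eqref{eq} is locally Lipschitz continuous in time.
\end{theorem}

\begin{lemma}\label{zero}
We have $u_t=0$ a.e.\ outside $G$. If $\iint_{D\cap G}|D^2u|^2<\infty$ for all $D\subset\subset\Omega_T$, then the Sobolev derivative $D^2u$ belongs to $L^2_{\rm loc}(\Omega_T)$ and vanishes a.e.\ outside $G$.
\end{lemma}

\begin{proof}
Let $Q$ be centred at a point of parabolic density of $\{g=0\}$. As $r\to0$, every point of $Q$ is at parabolic distance $o(r)$ from a zero of $g$ in $Q$. By Theorem \ref{JS}, $\sup_Qg\leq\frac14\sup_{2Q}g$ for small $r$. Hence $\sup_Qg=O(r^2)$ and $\osc_Qu=O(r^3)$, so that $u_t=0$ at the centre.

The fields $\eta_\delta(g)\nabla u$ are smooth and converge uniformly to $\nabla u$ as $\delta\to0$. Their spatial derivatives vanish outside $G$ and are bounded by $C|D^2u|$ in $G$. Dominated convergence gives the second claim.
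\end{proof}

\textbf{Level surfaces.} In $G$ let $\Pi=I-\nu\otimes\nu$, so that $g\nabla\nu=\Pi D^2u$. We write
$$S=\frac1g\,\Pi D^2u\,\Pi,\qquad H=\trace S=\dv\nu,\qquad b=\frac1g\,\Pi D^2u\,\nu=(\nu\cdot\nabla)\nu$$
and $u_{\nu\nu}=\langle D^2u\,\nu,\nu\rangle$. Then $H^2\leq(n-1)|S|^2$ and
\begin{gather*}
|\nabla\nu|^2=|S|^2+|b|^2,\qquad|D^2u|^2=u_{\nu\nu}^2+g^2\left(|S|^2+2|b|^2\right),\\
\nabla g=u_{\nu\nu}\,\nu+gb,\qquad\Delta u=gH+u_{\nu\nu},\qquad\dv(b-H\nu)=|S|^2-H^2.
\end{gather*}
The equation takes the form
\begin{equation}\label{heat}
u_t\,=\,gH+mu_{\nu\nu}\,=\,m\Delta u-(m-1)gH.
\end{equation}
Unless otherwise stated, expressions containing $\nu$ are extended by zero outside $G$. If $D^2u\in L^2_{\rm loc}$, then \eqref{heat} holds a.e.\ in $\Omega_T$ and in the sense of distributions, by Theorem \ref{LY} and Lemma \ref{zero}.

\section{The differentiated equation}

We combine two divergence structures with weights depending on $g$, following the scheme of [DPZZ] and [FPS1]. Let $\chi$ and $\psi$ be smooth functions of $g$ vanishing near $g=0$, and let $\Phi(g)=\int_0^g\chi$. Since $g_t=\langle\nu,\nabla u_t\rangle$,
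\begin{align*}
\dv(\chi u_t\nu)-\partial_t\Phi&=(gH+mu_{\nu\nu})(\chi H+\chi'u_{\nu\nu}),\\
\dv\big(\psi\,(b-H\nu)\big)&=\psi\left(|S|^2-H^2\right)+\psi'\left(g|b|^2-Hu_{\nu\nu}\right).
\end{align*}
With $X=\chi u_t\nu+\psi\,(b-H\nu)$, addition gives the basic identity
\begin{equation}\label{identity}
\begin{split}
\dv X-\partial_t\Phi\,=\,R\,:=\ &\psi|S|^2+(g\chi-\psi)H^2+g\psi'|b|^2+m\chi'u_{\nu\nu}^2\\
&+(m\chi+g\chi'-\psi')Hu_{\nu\nu}.
\end{split}
\end{equation}
All the terms are smooth in the whole of $\Omega_T$, so no regularization of the equation is needed.

\begin{prop}\label{curvature}
Let $u$ be a solution in $\Omega_T$.
\begin{enumerate}
\item[(i)] If $(n-2)(p-2)<1$ and $3Q\subset\subset\Omega_T$, then
$$\iint_{2Q}g|\nabla\nu|^2\,\leq\,\frac C{r^2}\iint_{3Q}g.$$
\item[(ii)] For any $p$, if $g|\nabla\nu|^2\in L^1_{\rm loc}$, then $D^2u\in L^2_{\rm loc}$.
\item[(iii)] For any $p$, if $D^3u\in L^1_{\rm loc}$, then $g|\nabla\nu|^2\in L^1_{\rm loc}$.
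\end{enumerate}
\end{prop}

\begin{proof}
Let $\chi$ be nondecreasing, so that $0\leq\Phi\leq g\chi$. The choice $\psi=g\chi+(m-1)\Phi$ removes the mixed term in \eqref{identity}:
\begin{align*}
R&=g\chi|S|^2+(m-1)\Phi\left(|S|^2-H^2\right)+g(m\chi+g\chi')|b|^2+m\chi'u_{\nu\nu}^2,\\
X&=m\nabla\Phi+(m-1)\big\{(\Phi-g\chi)b-\Phi H\nu\big\}.
\end{align*}
For $\xi\in C_0^\infty(\Omega_T)$, integration by parts yields
\begin{equation}\label{tested}
\iint\xi^2R\,\leq\,\iint\Phi\,(\partial_t+m\Delta)(\xi^2)+C\iint|\xi||\nabla\xi|\,g\chi|\nabla\nu|.
\end{equation}

(i) If $m\leq1$, then $R\geq mg\chi|\nabla\nu|^2$. If $m>1$, then
$$R\geq\big(1-(n-2)(m-1)\big)g\chi|\nabla\nu|^2.$$
The last term in \eqref{tested} can therefore be absorbed with Young's inequality. Take $\chi=\eta_\delta$, let $\xi$ be a cut-off function between $2Q$ and $3Q$, and let $\delta\to0$.

(ii) We always have $R\geq m\chi'u_{\nu\nu}^2-Cg\chi|\nabla\nu|^2$. Take $\chi(g)=\int_0^g\eta_\delta$. Since $g$ is locally bounded, \eqref{tested} bounds $\iint\xi^2\eta_\delta(g)u_{\nu\nu}^2$ independently of $\delta$. Now Lemma \ref{zero} applies.

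(iii) In $G$ we have $\Delta g=\langle\nu,\nabla\Delta u\rangle+g|\nabla\nu|^2$. With $\chi=\eta_\delta$ it follows that $\chi g|\nabla\nu|^2\leq\Delta\Phi+|\nabla\Delta u|$. Multiply by $\xi^2$, integrate by parts and let $\delta\to0$.
\end{proof}

\section{Comparison with one-dimensional solutions}

Let $\mathcal P$ consist of the polynomials
$$P(x,t)=\kappa\Big(\frac12\langle e,x\rangle^2+mt\Big)+c_1\langle e,x\rangle+c_0,\qquad|e|=1,\quad\kappa,c_0,c_1\in\mathbb R.$$
The family is closed, and it is invariant under translations and parabolic dilations. Its members satisfy $P_t=m\Delta P$ and $\partial^3P=0$, and they solve \eqref{eq} where $\nabla P\neq0$. For a cube of size $r$ with $4Q\subset\subset\Omega_T$ we define the excess
$$E(Q)=E(u,Q)=\frac1{r^3}\min_{P\in\mathcal P}\iint_{4Q}|u-P|.$$
By \eqref{nest}, a descendant $Q'$ of generation $j$ satisfies
\begin{equation}\label{trivial}
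E(Q')\leq8^jE(Q).
\end{equation}

\begin{definition}
The cube $Q$ is \emph{flat} if $\inf_{2Q}g\geq\frac12\sup_{2Q}g$. Otherwise it is \emph{critical}. We denote by $\mathcal C_j(Q)$ the set of critical descendants of $Q$ of generation $j$.
\end{definition}

The descendants of a flat cube are flat. For a critical cube,
\begin{equation}\label{crit}
\sup_{2Q}g\,\leq\,2\osc_{2Q}g.
\end{equation}

\begin{lemma}\label{flat}
If $Q$ is flat, then $u$ is smooth in $2Q$, and in $\frac32Q$ we have
$$r\left(|D^2u|+|u_t|\right)+r^2|\partial^3u|\leq C\sup_{2Q}g,\qquad\qquad|\partial^3u|\leq C\,\frac{E(Q)}{|Q|}.$$
\end{lemma}

\begin{proof}
If $\sup_{2Q}g=0$, then $u$ is constant in $2Q$. Otherwise we normalize so that $r=1$, $\sup_{2Q}g=1$, and $u$ vanishes at the centre. Then $u$ and each of its derivatives is bounded in $\frac74Q$ by a universal constant. This proves the first estimate, and also the second one unless $E(Q)$ is small.

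Suppose that $E(Q)$ is small and let $P$ attain the minimum. The coefficients of $P$ are bounded. By interpolation, $|\nabla(u-P)|\leq\frac14$ in $\frac74Q$. The segment from $\nabla u$ to $\nabla P$ thus stays at distance at least $\frac14$ from the origin. Subtracting the equations for $u$ and $P$, we see that $u-P$ solves a homogeneous linear uniformly parabolic equation, whose coefficients have universally bounded derivatives. The interior estimates give $|\partial^3u|=|\partial^3(u-P)|\leq CE(Q)$ in $\frac32Q$.
\end{proof}

For a critical cube we put
$$\Lambda(Q)=\min_c\frac1{r|4Q|}\iint_{4Q}|u-c|,\qquad K(Q)=\frac1{\Lambda(Q)}\iint_{2Q}g^2|\nabla\nu|^2.$$
Notice that $\Lambda(Q)>0$, and that $E$ and $K$ scale in the same way. The next lemma is the core of the paper. It holds for every $p$.

\begin{lemma}\label{key}
There is an integer $J=J(n,p)$ with the following property. If $u$ is a solution with $D^2u\in L^2_{\rm loc}$ and $Q$ is critical, then for some $j$ with $2\leq j\leq J$
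$$\sum_{Q'\in\mathcal C_j(Q)}E(Q')\,\leq\,\frac12E(Q)+J\,K(Q).$$
\end{lemma}

\begin{proof}
Suppose that the claim fails with $J=k$ for a solution $u_k$, $k=2,3,\dots$. We may take $Q$ to be the cube of size $1$ centred at the origin, and assume that $\Lambda(Q)=1$, the minimum being attained at $c=0$. Denote the other quantities by $E_k$, $K_k$, $g_k$, $\nu_k$, $G_k$. The numbers $E_k$ are bounded. The failure for $j=2$, together with \eqref{trivial}, shows that
\begin{equation}\label{small}
E_k>0,\qquad K_k=o(E_k).
\end{equation}
By Theorem \ref{JS} we may assume that $u_k\to v$ and $\nabla u_k\to\nabla v$ locally uniformly in $4Q$. We may also assume that $E_k$ converges.

Let $\mathcal F_j$ be the set of descendants of generation $j$ in which $|\nabla v|$ satisfies \eqref{crit}. For fixed $j$ and large $k$ it contains all the cubes of that generation which are critical for $u_k$. Hence
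\begin{equation}\label{fail}
\liminf_{k\to\infty}\frac1{E_k}\sum_{Q'\in\mathcal F_j}E(u_k,Q')\,\geq\,\frac12\qquad\text{for every }j\geq2.
\end{equation}
We shall contradict this for large $j$. Write $\rho=2^{-j}$.

\medskip
\textbf{The case $\lim E_k>0$.} Since $K_k\to0$, equation \eqref{heat} shows that $v_t=m\Delta v$ in $2Q$. Thus $v$ is smooth there. Where $\nabla v\neq0$ the convergence is smooth, and $K_k\to0$ gives $\Pi D^2v=0$. At such points the $n\times(n+1)$ matrix $(D^2v,\nabla v)$ has rank at most one. This remains true in the closure of $\{\nabla v\neq0\}$, and elsewhere the matrix vanishes. Consequently, at each point of $2Q$ the Taylor polynomial of $v$ of parabolic degree two belongs to $\mathcal P$. It follows that
$$\lim_{k\to\infty}E(u_k,Q')=E(v,Q')\leq C\iint_{Q'}\left(|\partial^3v|+C_v\rho\right).$$
In the cubes of $\mathcal F_j$ we have $|\nabla v|\leq C_v\rho$, by \eqref{crit}. Therefore
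$$\limsup_{j\to\infty}\sum_{Q'\in\mathcal F_j}E(v,Q')\,\leq\,C\iint_{Q\cap\{\nabla v=0\}}|\partial^3v|\,=\,0,$$
because all derivatives of a smooth function vanish a.e.\ in its zero set. This contradicts \eqref{fail}.

\medskip
\textbf{The case $E_k\to0$.} Let $P_k\in\mathcal P$ attain the minimum in $E_k$. These polynomials are bounded and converge to $v$. Since $\Lambda(Q)=1$, the limit is not constant. If it is affine, then $\mathcal F_j$ is empty, contrary to \eqref{fail}. After passing to a subsequence we can thus write
\begin{equation}\label{param}
P_k=\kappa_k\Big(\frac12\big(\langle e_k,x\rangle-a_k\big)^2+mt\Big)+c_k,
\end{equation}
where $(\kappa_k,e_k,a_k,c_k)\to(\kappa,e,a,c)$ and $\kappa\neq0$. Changing the sign of $u_k$, we assume that $\kappa_k>0$ and $\kappa>0$. From now on constants may depend on $\kappa$. Put
$$y=\langle e,x\rangle-a,\qquad\phi_k=\frac{u_k-P_k}{E_k},\qquad B_k=D^2(u_k-P_k),\qquad U=\tfrac{15}8Q.$$
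Then $\iint_{4Q}|\phi_k|=1$.

\smallskip
\emph{Step 1. The direction of the gradient.} By \eqref{heat}, the function $(\partial_t-m\Delta)(u_k-P_k)$ has norm at most $C\sqrt{K_k}$ in $L^2(2Q)$. The interior estimate for the Heat Equation and \eqref{small} give
$$\iint_U|B_k|^2\leq C(K_k+E_k^2)=o(E_k).$$
Let $\theta_k=\sqrt{1-\langle\nu_k,e_k\rangle^2}$ in $G_k$, and $\theta_k=1$ outside $G_k$. With $\Pi_k=I-\nu_k\otimes\nu_k$ we have in $G_k$
$$g_k\,\partial_{e_k}\nu_k=\Pi_kD^2u_k\,e_k=\kappa_k\Pi_ke_k+\Pi_kB_ke_k.$$
Hence $\kappa_k\theta_k\leq g_k|\nabla\nu_k|+|B_k|$. The same inequality holds a.e.\ outside $G_k$, where $B_k=-\kappa_ke_k\otimes e_k$. We conclude that
\begin{equation}\label{quadratic}
\iint_U\left(\theta_k^2+|B_k|^2+g_k^2|\nabla\nu_k|^2\right)=o(E_k).
\end{equation}

\emph{Step 2. The limit equation.} The operator $L_k=\partial_t-\Delta-(m-1)\partial_{e_k}^2$ annihilates $P_k$. Outside $G_k$ we have $L_ku_k=0$ a.e., and in $G_k$
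$$L_ku_k=(m-1)\left\{-\kappa_k\theta_k^2+\langle B_k\nu_k,\nu_k\rangle-\langle B_ke_k,e_k\rangle\right\}.$$
Thus the error is \emph{quadratic}: $|L_ku_k|\leq C(\theta_k^2+\theta_k|B_k|)$. By \eqref{quadratic}, $L_k\phi_k\to0$ in $L^1(U)$.

Convolve the restriction of $L_k\phi_k$ to $U$ with the fundamental solution of $L_k$. The result tends to zero in $L^1(U)$, together with its spatial gradient. What remains of $\phi_k$ solves the homogeneous equation and is bounded in $L^1(U)$. For a subsequence we obtain
$$\phi_k\to\phi,\quad\nabla\phi_k\to\nabla\phi\quad\text{in }L^1_{\rm loc}(U),$$
where $\phi$ is smooth and $\phi_t=\Delta\phi+(m-1)\phi_{ee}$.

\smallskip
\emph{Step 3. The tangential derivatives of $\phi$ vanish on $\{y=0\}$.} Let $\tau\perp e$ be a unit vector, and choose unit vectors $\tau_k\perp e_k$ with $\tau_k\to\tau$. Put $s_k=\langle\nu_k,e_k\rangle$. For $\xi\in C_0^\infty(U)$ we have, omitting the index $k$ from $u$, $s$, $e$ and $\tau$,
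\begin{equation}\label{jacobian}
\iint s\,(\xi_eu_\tau-\xi_\tau u_e)\,=\,-\iint_{G_k}\xi\,(s_eu_\tau-s_\tau u_e).
\end{equation}
To justify the integration by parts, replace $s$ by $\eta_\delta(g)s$. The additional term is at most $C|\xi||D^2u|$ and is supported in $\{0<g\leq2\delta\}$, so that its integral tends to zero with $\delta$.

The derivatives of $\nu_k$ are orthogonal to $\nu_k$, whence $|\nabla s_k|\leq\theta_k|\nabla\nu_k|$. By \eqref{quadratic} the right-hand side of \eqref{jacobian} is $o(E_k)$.

On the left-hand side, $\partial_{\tau_k}u_k=E_k\partial_{\tau_k}\phi_k$, and $s_k\to\operatorname{sign}y$ boundedly a.e. In the other term we can replace $s_k\partial_{e_k}u_k$ by $|\partial_{e_k}u_k|$ at the cost of $o(E_k)$, since the difference is at most $g_k\theta_k^2$. We can also subtract $|\partial_{e_k}P_k|$, which is constant in the direction $\tau_k$. Now
$$|\partial_{e_k}u_k|-|\partial_{e_k}P_k|=E_k\,\sigma_k\,\partial_{e_k}\phi_k,$$
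where $|\sigma_k|\leq1$. At each point with $y\neq0$ we can take $\sigma_k=\operatorname{sign}y$ for large $k$. Dividing \eqref{jacobian} by $E_k$ and passing to the limit, we find
$$0=\iint\operatorname{sign}(y)\,(\xi_e\phi_\tau-\xi_\tau\phi_e)=-2\int_{\{y=0\}}\xi\,\phi_\tau.$$
Thus $\phi_\tau=0$ on $U\cap\{y=0\}$.

\smallskip
\emph{Step 4. Better polynomials.} Since $|\nabla v|=\kappa|y|$, the cubes of $\mathcal F_j$ lie in the slab $|y|\leq C\rho$. Their total measure is at most $C\rho$. Let $j$ be large and $Q'\in\mathcal F_j$. Project the centre of $Q'$ onto $\{y=0\}$, and let $W$ be the Taylor polynomial of $\phi$ of parabolic degree two at the resulting point. Then $|\phi-W|\leq C_\phi\rho^3$ in $4Q'$.

By Step 3, the purely tangential spatial derivatives of $\phi$ of first and second order vanish at that point. In particular $\phi_t=m\phi_{ee}$ there. Hence
$$W=\gamma_0+\gamma_1y+\gamma_2\Big(\frac12y^2+mt\Big)+y\,\langle\omega,x\rangle,\qquad\omega\perp e.$$
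This is the derivative of the expression \eqref{param} with respect to the parameters $(\kappa,e,a,c)$, in the direction $(\gamma_2,\omega/\kappa,-\gamma_1/\kappa,\gamma_0)$. Consequently there are $P_k'\in\mathcal P$ with $(P_k'-P_k)/E_k\to W$, and
$$\limsup_{k\to\infty}\frac{E(u_k,Q')}{E_k}\,\leq\,\frac1{\rho^3}\iint_{4Q'}|\phi-W|\,\leq\,C_\phi|Q'|.$$
Summing over $\mathcal F_j$, we get $\frac12\leq C_\phi\rho$ from \eqref{fail}. This is false for large $j$.
\end{proof}

\section{Estimate of the third derivatives}

We now prove Theorem \ref{criterion}. One implication is Proposition \ref{curvature}(iii). For the other, assume that $g|\nabla\nu|^2\in L^1_{\rm loc}$. By Proposition \ref{curvature}(ii), $D^2u\in L^2_{\rm loc}$, so that Lemma \ref{key} is available.

Fix a cube $Q_0$ of size $r_0$ with $4Q_0\subset\subset\Omega_T$. If it is flat, \eqref{critest} follows from Lemma \ref{flat}. Suppose that it is critical, and let $\mathcal C=\bigcup_{j\geq0}\mathcal C_j(Q_0)$.

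\medskip
\textbf{The error terms.} We claim that
\begin{equation}\label{sumK}
\sum_{Q\in\mathcal C}K(Q)\,\leq\,C\iint_{2Q_0}g|\nabla\nu|^2.
\end{equation}
Fix a point $z\in G$ and consider the cubes $Q\in\mathcal C$ with $z\in2Q$, if there are any. There are at most $C$ of each size. Since small cubes near $z$ are flat, there is a smallest one, say $Q_*$ of size $r_*$. If $Q$ has size $r\geq4r_*$, then $2Q_*\subset3Q$, and \eqref{crit} and Theorem \ref{JS} give
$$g(z)\,\leq\,2\osc_{2Q_*}g\,\leq\,C\Big(\frac{r_*}r\Big)^\alpha\Lambda(Q).$$
For $r<4r_*$ the same bound for $g(z)$ follows directly from Theorem \ref{JS}. Summing a geometric series, we obtain $\sum g(z)/\Lambda(Q)\leq C$. Multiplication by $g|\nabla\nu|^2$ and integration prove \eqref{sumK}.

\medskip
\textbf{The sum of the excesses.} Let $\mathcal T_0=\{Q_0\}$. Given $\mathcal T_i$, let $\mathcal T_{i+1}$ be the union of the families $\mathcal C_j(Q)$, where $Q\in\mathcal T_i$ and $j=j(Q)$ is provided by Lemma \ref{key}. Then
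$$\sum_{\mathcal T_{i+1}}E\,\leq\,\frac12\sum_{\mathcal T_i}E+J\sum_{\mathcal T_i}K.$$
No cube occurs in two of the families $\mathcal T_i$. Therefore
$$\sum_{i\geq0}\sum_{\mathcal T_i}E\,\leq\,2E(Q_0)+2J\sum_{\mathcal C}K.$$
The ancestors of a critical cube are critical. Hence every cube of $\mathcal C$ is a descendant of generation less than $J$ of a cube in some $\mathcal T_i$. By \eqref{trivial} and \eqref{sumK},
\begin{equation}\label{sumE}
A:=\sum_{Q\in\mathcal C}E(Q)\,\leq\,C\,E(Q_0)+C\iint_{2Q_0}g|\nabla\nu|^2\,<\,\infty.
\end{equation}

\medskip
\textbf{The Sobolev derivatives.} Let $\mathcal W$ be the family of maximal flat descendants of $Q_0$. They are disjoint and their parents belong to $\mathcal C$. By Lemma \ref{flat} and \eqref{trivial},
\begin{equation}\label{whitney}
\sum_{Q\in\mathcal W}|Q|\,\sup_{\frac32Q}|\partial^3u|\,\leq\,CA.
\end{equation}
Define $F=\partial^3u$ in the cubes of $\mathcal W$, and $F=0$ in the rest of $Q_0$. Then $\iint_{Q_0}|F|\leq CA$. It remains to show that $F$ is the distributional derivative, in other words that no singular part is hidden in the critical set.

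Let $u^{(j)}$ be the convolution of $u$ with a standard mollifier, scaled parabolically so that it is supported in the cube of size $2^{-j-1}r_0$ about the origin. Let $Z_j$ be the union of the cubes of $\mathcal C_j(Q_0)$. In each such cube we subtract the minimizing polynomial from $u$ and let the derivatives fall on the mollifier. This gives
$$\iint_{Z_j}|\partial^3u^{(j)}|\,\leq\,C\sum_{Q\in\mathcal C_j(Q_0)}E(Q)\,\longrightarrow\,0\qquad\text{as }j\to\infty,$$
because the series \eqref{sumE} converges.

Almost every point of $Q_0\setminus Z_j$ lies in a cube $Q\in\mathcal W$ of generation at most $j$. There $|\partial^3u^{(j)}|\leq\sup_{\frac32Q}|\partial^3u|$, and $\partial^3u^{(j)}\to F$ pointwise in each fixed $Q\in\mathcal W$. By \eqref{whitney} and dominated convergence, $\partial^3u^{(j)}\to F$ in $L^1(Q_0)$. Thus $\partial^3u=F$ in the sense of Sobolev, and \eqref{critest} follows from \eqref{sumE}. This proves Theorem \ref{criterion}.

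Theorem \ref{main} follows from Theorem \ref{criterion} and Proposition \ref{curvature}(i), since $\iint_{3Q}g\leq Cr^{-1}\iint_{4Q}|u|$ by Theorem \ref{JS}.

\section{The case $2<p<3+\frac2{n-2}$}

Here we prove Theorem \ref{fractional}. Constants may now depend on $\beta$. In this range $D^2u\in L^2_{\rm loc}$, by [DPZZ].

\medskip
\textbf{A weighted estimate.} We first show that
\begin{equation}\label{weighted}
\iint_{D\cap G}g^{\beta-2}|D^2u|^2<\infty\qquad\text{for all }D\subset\subset\Omega_T.
\end{equation}
Estimates of this type are the subject of [FPS1] and [FPS2]. We give the short argument in the form needed.

Let $\gamma=\frac{n-2}{n-1}$ and let $S^\circ=S-\frac H{n-1}\Pi$. If $\chi>0$, $\psi=\mu g\chi$ with a constant $\mu$, and $\tau=g\chi'/\chi$, the right-hand side of \eqref{identity} is given by
\begin{equation}\label{form}
\begin{split}
\frac g\chi\,R=\ &\mu g^2|S^\circ|^2+\mu(1+\tau)g^2|b|^2\\
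&+(1-\mu\gamma)(gH)^2+\big(m+\tau-\mu(1+\tau)\big)gHu_{\nu\nu}+m\tau u_{\nu\nu}^2.
\end{split}
\end{equation}
Let $\beta-1\leq\tau_0\leq1$ and choose $\mu=\frac{m-\tau_0}{1+\tau_0}>0$. For $\tau=\tau_0$ the coefficient of the mixed term is $2\tau_0$. The second line is then positive definite precisely when $\tau_0<m(1-\mu\gamma)$, that is, when $m\gamma<1+\tau_0$. This holds by the assumption on $\beta$. By continuity there is $\sigma>0$, independent of $\tau_0$, such that \eqref{form} is at least $c|D^2u|^2$ for $\tau_0\leq\tau\leq\tau_0+\sigma$.

Suppose that \eqref{weighted} is known with the weight $g^{\tau_1-1}$, where $\beta-1<\tau_1\leq1$; it is known for $\tau_1=1$. Let $\tau_0=\max\{\beta-1,\tau_1-\sigma\}$ and
$$\chi=g^{\tau_1}(g+\epsilon)^{\tau_0-\tau_1},$$
so that $\tau_0\leq\tau\leq\tau_1$. Apply \eqref{identity} to $\eta_\delta\chi$ and $\eta_\delta\psi$, and test with $\xi^2$. The factor $\eta_\delta$ alters $R$ only in $\{0<g\leq2\delta\}$, and by at most $C_\epsilon g^{\tau_1-1}|D^2u|^2$. We may therefore let $\delta\to0$. Since $|X|\leq C\chi|D^2u|$ and $\Phi\leq g\chi$, Young's inequality gives
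$$\iint_G\xi^2\,\frac\chi g\,|D^2u|^2\,\leq\,C\iint g\chi\left(|\nabla\xi|^2+|\xi\xi_t|\right).$$
As $\epsilon\to0$ we obtain \eqref{weighted} with the weight $g^{\tau_0-1}$. Finitely many steps lead to $\tau_0=\beta-1$.

\medskip
\textbf{Counting the critical cubes.} For each $\delta>0$ there is $C_\delta$ such that every critical cube satisfies
\begin{equation}\label{count}
r^n\sup_{2Q}g^\beta\,\leq\,C_\delta\iint_{4Q\cap G}g^{\beta-2}|D^2u|^2+\delta\,r^n\sup_{4Q}g^\beta.
\end{equation}
If not, scaling produces solutions $u_k$ for which a cube $Q$ of size $1$ is critical, while $\sup_{4Q}g_k=1$, $\sup_{2Q}g_k^\beta\geq\delta$, and the integrals tend to zero. Since $g_k^{\beta-2}\geq1$, both $D^2u_k$ and $\partial_tu_k$ tend to zero in $L^2(4Q)$. By Theorem \ref{JS} a subsequence of $\nabla u_k$ converges uniformly in $2Q$, and the limit must be a nonzero constant. Then $Q$ is flat for large $k$, a contradiction.

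Fix a cube $Q_0$ with $4Q_0\subset\subset\Omega_T$. We may assume that it is critical, and we use the notation of the previous section. From now on constants may depend on $u$ and $Q_0$. Put $r_j=2^{-j}r_0$ and
$$N_j=\sum_{Q\in\mathcal C_j(Q_0)}r_j^n\,\sup_{2Q}g^\beta.$$
The cubes $4Q$ of one generation have bounded overlap. By \eqref{nest}, $4Q\subset2\widehat Q$, where $\widehat Q$ is the grandparent of $Q$. Hence \eqref{weighted} and \eqref{count} give $N_j\leq C_\delta+C\delta N_{j-2}$. With $\delta$ small we conclude that the numbers $N_j$ are bounded.

\medskip
\textbf{The difference quotients.} Let $\mathcal W_i$ consist of the cubes of $\mathcal W$ of generation $i$. By Lemma \ref{flat} and the bound for $N_{i-1}$,
\begin{equation}\label{generation}
\sum_{Q\in\mathcal W_i}|Q|\sup_{\frac32Q}|f|^\beta\leq Cr_i^{2-\beta},\qquad
\sum_{Q\in\mathcal W_i}|Q|\sup_{\frac32Q}|\nabla f|^\beta\leq Cr_i^{2-2\beta}.
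\end{equation}
In $\bigcap_jZ_j$ we have $g=0$, and so $f=0$ a.e. The first estimate and $\beta<2$ thus imply that $\iint_{Z_j}|f|^\beta\leq Cr_j^{2-\beta}$.

Given a small $h\neq0$, choose $j$ with $r_j/4<|h|\leq r_j/2$, and consider the pairs of points $(x,t)$, $(x+h,t)$ in $Q_0$. The pairs with both points in $Z_j$ contribute at most $Cr_j^{2-\beta}$ to the integral of $|f(x+h,t)-f(x,t)|^\beta$. For almost every other pair, one of the points lies in a cube $Q\in\mathcal W_i$ with $i\leq j$, and the segment joining them lies in $\frac32Q$. By the second estimate in \eqref{generation} and $\beta>1$, these pairs contribute at most
$$C|h|^\beta\sum_{i\leq j}r_i^{2-2\beta}\,\leq\,C|h|^{2-\beta}.$$
A finite covering of $D$ by cubes $\frac12Q_0$ completes the proof of Theorem \ref{fractional}.

\section{An example}\label{example}

Let $p\neq2$, and define $w$ on $\mathbb R$ by
$$w''=\frac{1+(w')^2}{1+m(w')^2},\qquad w(0)=w'(0)=0.$$
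A direct calculation shows that, for $0<\epsilon\leq1$,
$$u^\epsilon(x,t)=t+\epsilon x_2+\epsilon^2w\Big(\frac{x_1}\epsilon\Big)$$
is a smooth solution of \eqref{eq} in $\mathbb R^n\times\mathbb R$ without critical points. Since $w''$ lies between $1$ and $1/m$, these solutions are locally bounded, uniformly in $\epsilon$.

On each half-axis $w''$ passes monotonically from $1$ at the origin to $1/m$ at infinity, so that $\int_{\mathbb R}|w'''|=2|1-1/m|>0$. Thus
$$|D^3u^\epsilon|=\frac1\epsilon\,\Big|w'''\Big(\frac{x_1}\epsilon\Big)\Big|$$
concentrates on the hyperplane $x_1=0$ as $\epsilon\to0$. For a fixed cube $Q$ centred at the origin and $q>1$,
$$\iint_Q|D^3u^\epsilon|^q\,dx\,dt\,\geq\,c_{q,Q}\,\epsilon^{1-q}\,\longrightarrow\,\infty.$$
Hence the estimate \eqref{mainest} has no counterpart in $L^q$ for any $q>1$. Indeed, the third derivatives of a bounded family of solutions need not even be equi-integrable.

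\end{document}
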